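\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\re}{{\restriction}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ORD}{\operatorname{ORD}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\pub}{\operatorname{pub}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\nx}{\operatorname{nx}}
\newcommand{\hd}[1]{\par\vskip10pt\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\vskip16pt\noindent{\bf #1}\par\nobreak\vskip4pt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Coding and Indescribability}
\vskip25pt

In this paper we strengthen Jensen's Coding Theorem so that it preserves all totally indescribable and all strongly unfoldable cardinals. The proof assumes nothing about $0^\#$ and uses neither fine structure nor the Covering Theorem. Their place is taken by a comparison lemma for ``certificates.'' We then show that for $n>1$ no method of coding can preserve $\Pi^n_m$-indescribability in general, which answers a question of Friedman.

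\hd{Theorem 1} Let $\lan M,A\ran$ be a model of ZFC. There is an $\lan M,A\ran$-definable class forcing whose generics $G$ have the following properties.

(a) $\lan M[G],A,G\ran\models$ ZFC, and $M[G]\models V=L[R]$ for a real $R$ from which $A$ and $G$ are definable.

(b) If $M\models$ GCH then $M$ and $M[G]$ have the same cofinalities.

(c) If in $M$ the cardinal $\kappa$ is shrewd below $\Theta$ relative to $A$, then $\kappa$ is shrewd below $\Theta$ in $M[G]$. In particular, when $A=\emptyset$, all totally indescribable cardinals and all strongly unfoldable cardinals are preserved.

\vskip10pt
Here the schemes of ZFC may mention the displayed predicates, and genericity refers to definable dense classes. Write $\cH_\theta$ for $\lan H_\theta,\in,A\cap H_\theta\ran$. Let $\kappa$ be inaccessible and let $\Theta>\kappa$ be a strong limit cardinal or $\ORD$. We call $\kappa$ {\it shrewd below $\Theta$ relative to $A$} if whenever $\theta\in(\kappa,\Theta)$ is a cardinal, $X\subseteq\kappa$ and $\cH_\theta\models\varphi(\kappa,X)$, there are cardinals $\bar\kappa<\bar\theta<\kappa$ with $\cH_{\bar\theta}\models\varphi(\bar\kappa,X\cap\bar\kappa)$. As usual, subsets of $H_\kappa$ can be coded into $X$. For $A=\emptyset$ and $\Theta=\beth_\omega(\kappa)$ this is total indescribability. For $A=\emptyset$ and $\Theta=\ORD$ it is Rathjen's shrewdness, which by L\"ucke [22] is equivalent to Villaveces' strong unfoldability.

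One would like to have (c) for each level of indescribability separately. This is impossible, even if cardinals may be collapsed and the real need not be generic.

\hd{Theorem 2} Let $n\ge2$, $m\ge1$, and let $\kappa$ be the least $\Pi^n_m$-indescribable cardinal of $L$. There is a cofinality-preserving set forcing in $L$ whose generics $G$ have the following properties.

(a) $L[G]\models$ GCH $+$ ``$\kappa$ is $\Pi^n_m$-indescribable.''

(b) If $R$ is any real with $G\in L[R]$, then $\kappa$ is not $\Pi^n_m$-indescribable in $L[R]$.

\vskip10pt
Parts (a) and (b) of Theorem 1 are Jensen's theorem, proved with fine structure in Beller-Jensen-Welch [82] and Friedman [94]. Shelah-Stanley [95] and Friedman [97] avoid direct use of fine structure, but assume that $0^\#$ does not exist and quote the Covering Theorem. Jensen's forcing preserves Mahlo, $\Pi^1_m$-indescribable, subtle and ineffable cardinals, and $\alpha$-Erd\H os cardinals for countable $\alpha$ (see Friedman-Schindler-Schrittesser [14]). So the restriction $n\ge2$ in Theorem 2 is necessary. Friedman [00], [10] modifies the coding to preserve $\Sigma^n_m$-indescribability for given $n,m$, and poses the case of $\Pi^n_m$, $n>1$, as an open problem. Theorem 2 settles it for all such $n,m$. We do not claim that our forcing preserves the individual levels $\Pi^1_m$ or $\Sigma^n_m$, and we leave open whether a single forcing can combine this with (c).

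We begin with a standard preparation.

\hd{Lemma 3} A definable class forcing over $\lan M,A\ran$ yields a model $\lan L[A^*],A^*\ran$ of ZFC, with $A^*\subseteq\ORD$, in which $M$, $A$ and the generic are definable, $H_\alpha=L_\alpha[A^*]$ for all infinite cardinals $\alpha$, and $\diamondsuit$ holds at all successor cardinals. Under GCH it preserves cofinalities. A cardinal shrewd below $\Theta$ relative to $A$ becomes shrewd below $\Theta$ relative to $A^*$.

\hd{Proof} Use the reverse Easton iteration that adds a Cohen subset of $\beta^+$ at each stage $\beta$ which is an infinite cardinal of the current model. It is well known to preserve ZFC and strong limit cardinals, to force GCH and the diamonds, and to preserve cofinalities under GCH. Copy the set added at stage $\beta$ onto $[\beta,\beta^+)$ and let $C$ be the union. By density $H_\alpha=L_\alpha[C]$. Let $A^*$ code $C$ and the positions, in the canonical wellorder of $L[C]$, of the members of $M$, of $A$ and of the generic.

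Suppose $\kappa$ is shrewd below $\Theta$ relative to $A$, $\theta<\Theta$, and $p$ forces that $\lan H_\theta,\in,A^*\cap\theta\ran\models\varphi(\kappa,\dot X)$. The iteration below $\kappa$ is $\kappa$-cc and the rest adds no subsets of $\kappa$, so we may take $\dot X$ to be a $\kappa$-sequence of antichains from $H_\kappa$. The structure in question is determined by an initial segment of the iteration of size less than $\Theta$. Reflect the statement that some condition whose restriction to $\kappa$ is $p\re\kappa$ forces $\varphi(\kappa,\dot X)$ in such a structure. We get an inaccessible $\bar\kappa$ above the support of $p\re\kappa$, and a condition $\bar p\in H_\kappa$ agreeing with $p$ below $\bar\kappa$, which forces $\varphi(\bar\kappa,\dot X\cap\bar\kappa)$ in such a structure of height less than $\kappa$. As $p$ is trivial on $[\bar\kappa,\kappa)$, it is compatible with $\bar p$. $\dashv$

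\vskip10pt
If $V=L[Z]$ with $Z\subseteq\omega_1$, then $Z$ can be reshaped without adding reals and then coded by a real with a ccc forcing (Beller-Jensen-Welch [82], Section 1.3; Jensen-Solovay [70]). Neither step involves fine structure. Both forcings have size $\omega_1$, so they preserve shrewdness below $\Theta$. Theorem 1 therefore follows from:

\hd{Theorem 4} Suppose that $\lan L[A],A\ran\models$ ZFC, $A\subseteq\ORD$, $H_\alpha=L_\alpha[A]$ for all infinite cardinals $\alpha$, and $\diamondsuit$ holds at all successor cardinals. There is a definable class forcing $P$ such that for $P$-generic $G$:

(a) $\lan L[A,G],A,G\ran\models$ ZFC, and cofinalities are preserved.

(b) $L[A,G]=L[Z]$ for some $Z\subseteq\omega_1$ from which $A$ and $G$ are definable.

(c) A cardinal shrewd below $\Theta$ relative to $A$ is shrewd below $\Theta$ in $L[Z]$.

\sect{Definition of the Coding Forcing}

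Work in $V=L[A]$. From now on ``cardinal'' means uncountable cardinal. The generic will be a function $F$ on words. Its part below a cardinal $\alpha$ generates a sequence of words of length $\alpha$, and these words publish the part of $F$ between $\alpha$ and $\alpha^+$. As in Friedman [97], what is coded at each step is the theory of a Skolem hull. We also use Jensen's idea that a limit of conditions should code the collapse of the hull that produced it. The new point is that this collapse can be identified by a uniqueness property. Nothing has to be generic over it, and no bound on its height is needed.

\hd{Definition} (Models and Words) A {\it model} is a structure $N=\lan L_\theta[A^N],\in,A^N\ran$, $A^N\subseteq\theta$, which has no largest cardinal, satisfies $H_\alpha=L_\alpha[A^N]$ for each of its cardinals $\alpha$, and has $\cH_\alpha^N\models{\rm ZF}^-$ for each of its successor cardinals $\alpha$. Thus $\cH_\theta$ is a model for each limit cardinal $\theta$.

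A {\it word of length $i$} is a subset of $\omega\times i^{<\omega}$, labelled with the ordinal $i$. Restrictions $x\re i$ have the obvious meaning. A {\it table} is a function taking words of infinite successor length to words of the same length. The length of a pair in a table is that of its words, and $f\re I$ is the set of pairs in $f$ with length in $I$.

For $a\in N$ let $\Hull^N_a(i)\prec N$ consist of the elements definable from $a$ and ordinals below $i$. Let $\Th^N_a(i)$ be the word of length $i$ listing all $(\varphi,\vec\xi\,)$ with $N\models\varphi(a,\vec\xi\,)$. By the undefinability of truth,
\[ \Th^N_a(i)\notin\Hull^N_a(i).\tag{1}\]
A word $x$ of length $\alpha$ is {\it sound over} $B\subseteq\alpha$ if $x=\Th^N_a(\alpha)$, where $N=\Hull^N_a(\alpha)$, $\alpha$ is a cardinal of $N$, $A^N\cap\alpha=B$, and $a$ is a tuple whose first entry is a table $f$. Then $x$ determines $N$, $a$ and $B$. The {\it height} of $x$ is that of $N$, and $x$ {\it publishes} $\pub(x)=f\re[\alpha,(\alpha^+)^N)$.

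\hd{Definition} (Coding Apparatus) To each cardinal $\alpha$ we assign a cofinal set $K_\alpha\subseteq\alpha$ and an {\it initial word} of length $\alpha$. If $\alpha=\beta^+$, $\beta\ge\omega$ its cardinal predecessor, then $K_\alpha$ is the set of successor ordinals in $(\beta,\alpha)$ and the initial word is empty.

If $\alpha$ is a limit cardinal, the initial word is $\Th^{\cH_\alpha}_\emptyset(\alpha)$. Let $E_\alpha$ be the set of cardinals $\delta<\alpha$ with $\cH_\delta\prec\cH_\alpha$. If $E_\alpha$ is unbounded in $\alpha$, let $J$ be the set of its nonlimit points. Otherwise $\alpha$ is singular in $L[A\cap\alpha]$, and $J$ is the $L[A\cap\alpha]$-least cofinal subset of $\alpha$ whose ordertype is less than its minimum. Put $K_\alpha=\{\delta^++1\mid\delta\in J\}$.

These definitions can be made in any model. They depend only on $\alpha,\beta$ in the successor case and only on $\alpha,A\cap\alpha$ in the limit case.

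For words $x,y$ of length $\alpha$, a table $f$ {\it sends $x$ to $y$} if $f(x\re i)=y\re i$ for all large enough $i\in K_\alpha$. The word $x$ is {\it free} for $f$ if $x\re i\notin\dom f$ for all large enough $i\in K_\alpha$.

\hd{Definition} (Chains and Certificates) The following notions are defined together, by recursion on the height of $N$.

A {\it chain at $\beta$ in $N$}, for a cardinal $\beta$ of $N$, is a sequence $t=\lan x_\eta\mid\eta\le\ell\ran\in N$ with $\ell<(\beta^+)^N$, such that $x_0$ is the initial word at $\beta$, each $x_{\eta+1}$ is sound over $A^N\cap\beta$, and for limit $\eta$, $x_\eta$ is the word of a certificate over $(\beta,A^N\cap\beta,t\re\eta)$ that belongs to $N$. We write $\pub(t)$ for the union of the sets $\pub(x_{\eta+1})$. Chains in $V$ are defined in the same way.

A {\it coded model over} $(\alpha,B,s)$ is a triple $\cN=(N,f,\lan s_\beta\ran_\beta)$, where $N$ is a model in which $\alpha$ is a cardinal, $A^N\cap\alpha=B$, $\beta$ ranges over the cardinals $\ge\alpha$ of $N$, $s_\alpha=s$, and:

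(i) $s_\beta$ has limit length, and its initial segments of successor length are chains at $\beta$ in $N$.

(ii) The heights of the successor terms of $s_\beta$ have supremum $(\beta^+)^N$.

(iii) $f$ is a table and $f=\bigcup_\beta\pub(s_\beta)$.

(iv) For $\beta>\alpha$, $f$ sends each term of $s_\beta$ to the next, using $K_\beta^N$.

\noindent It is a {\it certificate} if $N=\Hull^N_a(\alpha)$ for some $a$. Its {\it word} is then $\Th^N_a(\alpha)$ for the $N$-least such $a$.

Since the recursion has $\Delta_1$ clauses, these notions are absolute for transitive models of ${\rm ZF}^-$.

\hd{Lemma 5} (Comparison) If $\cN,\cN'$ are coded models over the same $(\alpha,B,s)$, then $\cN=\cN'$, $N\in N'$ or $N'\in N$. If $\cN'$ is a certificate then $N'\notin N$. So there is at most one certificate over $(\alpha,B,s)$.

\hd{Proof} By (ii), $N$ and $N'$ have the same $\alpha^+$. If $\cN'$ is a certificate and $N'\in N$, then $N'$ has size $\alpha$ in $N$, which is absurd. This gives the second assertion.

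We prove the first by induction on the natural sum of the two heights. Say that $\cN,\cN'$ agree below $\beta$ if $\beta$ is a cardinal or the height of each model, and they have the same cardinals $\delta\in[\alpha,\beta)$, with $s_\delta=s'_\delta$ and $A^N\cap\delta=A^{N'}\cap\delta$. They agree below their common $\alpha^+$, and agreement passes to limits. Let $\beta$ be the largest point of agreement. If $\beta$ is the height of one of the models, then $\cN=\cN'$ or that model is an element of the other.

Otherwise $\beta$ is a cardinal of both. By (iii), $f$ and $f'$ agree on $[\alpha,\beta)$. The two models have the same $K_\beta$ and the same initial word at $\beta$. By (iv), $s_\beta$ and $s'_\beta$ have the same second term, so $A^N\cap\beta=A^{N'}\cap\beta$. The two sequences now agree as long as both are defined: use (iv) at successors, and at limits the uniqueness of certificates given by induction. They are not equal, by (ii) and the maximality of $\beta$.

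Say $s_\beta$ is a proper initial segment of $s'_\beta$. By (i), $N'$ contains a certificate $\cN''$ over $(\beta,A^N\cap\beta,s_\beta)$. But $N$, with its data from $\beta$ on, is a coded model over the same triple. By induction and the second assertion, $N=N''$ or $N\in N''$. Hence $N\in N'$. $\dashv$

\hd{Lemma 6} (Decoding) In any universe of ZFC, an inner model $W$ of ZFC that contains $(\alpha,B,s)$ contains every coded model $\cN$ over it.

\hd{Proof} Let $\theta$ be the height of $N$. Let $g,g'$ be mutually generic over the universe for a sufficiently large collapse to $\omega$. The existence of a coded model of height $\theta$ over $(\alpha,B,s)$ is a $\Sigma_1$ statement about hereditarily countable sets of $W[g]$, so by Shoenfield absoluteness $W[g]$ contains one. By Lemma 5 it equals $\cN$. The same holds for $g'$, so $\cN\in W$. $\dashv$

\hd{Definition} (Thin Sets) For inaccessible $\kappa$ and $\gamma<\kappa$, let $\nx_\kappa(\gamma)$ be the least element of $E_\kappa$ above $\gamma$. A set of ordinals is {\it thin} if for every inaccessible $\kappa$ it misses $[\gamma,\nx_\kappa(\gamma))$ for a club of $\gamma<\kappa$.

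Each $K_\alpha$ is thin. Indeed, if it is cofinal in an inaccessible $\kappa$, then it was defined from an unbounded $E_\alpha$ with $E_\alpha\cap\kappa=E_\kappa$, and the limit points of $E_\kappa$ form the required club. Thinness strengthens the nonstationary restraint of Friedman [94], [97]. The long empty intervals leave room for the reflected conditions of Lemma 11.

\hd{Definition} (The Conditions) A {\it condition} in $P$ is a table $p$ such that:

(a) For each $i$, $p$ has at most $|i|$ pairs of length $i$.

(b) For each cardinal $\alpha$ there is a chain $s^p_\alpha$ at $\alpha$ such that $p$ sends each term but the last to the next, and the last term is free for $p$.

(c) $\pub(s^p_\alpha)\subseteq p$ for each $\alpha$.

(d) The set $e(p)$ of lengths of pairs in $p\setminus\bigcup_\alpha\pub(s^p_\alpha)$ is thin.

\noindent We put $q\le p$ if $q\supseteq p$, and $q\le_\rho p$ if also $q\re\rho=p\re\rho$.

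By Lemma 5, $s^p_\alpha$ is unique. It depends only on $p\re[\beta,\alpha)$, for any $\beta<\alpha$. If this set is empty then the chain is {\it trivial}, that is, consists of the initial word alone. If $q\le p$ then $s^q_\alpha$ extends $s^p_\alpha$.

\hd{Lemma 7} (Splicing) (a) Let $p,q\in P$, $\rho\ge\omega$ and $h=p\re\rho\cup q\re[\rho,\infty)$. If $\rho$ is countable or $\pub(s^p_{|\rho|})\subseteq h$, then $h\in P$. This applies whenever $q\le p$, and for any $p,q$ it applies to all large enough $\rho$ below a given successor cardinal.

(b) If $\gamma<\delta$ are cardinals and $e(p)$ misses $[\gamma,\delta)$, then $p\re[\gamma,\delta)=\pub(s^p_\gamma)$.

\hd{Proof} (a) The chains of $h$ are those of $p$ at cardinals $\le\rho$ and those of $q$ elsewhere, and $e(h)\subseteq e(p)\cup e(q)\cup[|\rho|,\rho^+)$. For the last remark, note that $\pub(s^p_\gamma)$ has size at most $\gamma$, so its lengths are bounded in $\gamma^+$.

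(b) By induction on cardinals $\beta\in(\gamma,\delta)$, we have $p\re[\gamma,\beta)=\pub(s^p_\gamma)$, so $s^p_\beta$ is trivial and publishes nothing. $\dashv$

\vskip10pt
We next extend many chains at once. Fix $p\in P$, an ordinal $\rho\ge\omega$, a set $z$ and a cardinal $\delta>\rho$ with $p,z\in H_{\delta^+}$. Put
\[\theta=\delta^{+\omega},\quad a=(p,z,\delta),\quad U(i)=\Hull_a^{\cH_\theta}(i),\quad T(i)=\Th_a^{\cH_\theta}(i).\]
For successor $i<\theta$ we have $i+1\subseteq U(i)$. So by (a), every word of length $i$ in $\dom p$ lies in $U(i)$.

For a cardinal $\gamma\in(\rho,\theta)$, let $\gamma^*$ be the least ordinal $\ge\gamma$ in $U(\gamma)$ and let $\pi_\gamma$ be the transitive collapse of $U(\gamma)$. If $\gamma<\gamma^*$, then $\gamma^*$ is inaccessible and $\gamma$ lies in every club of $\gamma^*$ that belongs to $U(\gamma)$, in particular in $E_{\gamma^*}$. In all cases $\pi_\gamma$ takes $\gamma^*$, $A\cap\gamma^*$, $p\re\gamma^*$ to $\gamma$, $A\cap\gamma$, $p\re\gamma$. So by absoluteness and the uniqueness of chains,
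\[K_\gamma=K_{\gamma^*}\cap\gamma\quad\text{and}\quad s^p_\gamma=\pi_\gamma(s^p_{\gamma^*}).\tag{2}\]

When $\gamma<\gamma^*$ we put $\hat\gamma=\nx_{\gamma^*}(\gamma)$ and call $[\gamma,\hat\gamma)$ a {\it gap}. It {\it hides} the cardinals in $(\gamma,\hat\gamma]$. A cardinal in $(\rho,\theta)$ hidden by no gap is {\it exposed}. Let $\Gamma$ be the union of the gaps. We need four facts.

\vskip5pt
(G1) {\it A thin set in $U(\gamma)$ misses the gap at $\gamma$.} For $\gamma$ lies in the least club witnessing thinness at $\gamma^*$.

(G2) {\it Gaps that meet are nested. Only finitely many contain a given ordinal or hide a given cardinal, and the left end of a maximal gap is exposed.} For if $\gamma<\gamma'\le\hat\gamma$ and $\gamma'$ also begins a gap, then $\hat\gamma\in U(\gamma')$, so $\widehat{\gamma'}<\gamma'^*\le\hat\gamma$.

(G3) {\it If $\alpha$ is exposed, then $K_\alpha\cap\Gamma$ is bounded in $\alpha$ and every cardinal $\beta\ge\alpha$ in $U(\alpha)$ is exposed.} The first claim is clear for successor $\alpha$. For limit $\alpha$ pick $i<\alpha$ with $\alpha^*\in U(i)$. By (G1) and (2), $K_\alpha$ misses the gaps that begin at or above $i$. Finitely many other gaps reach past $i$, and they end below $\alpha$. For the second claim, consider a gap at $\gamma<\beta$. If $\gamma<\alpha$ then $\hat\gamma<\alpha$, and otherwise $\hat\gamma<\gamma^*\le\beta$.

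(G4) {\it The set $[\rho,\theta)\setminus\Gamma$ is thin.} For if $\kappa\in(\rho,\theta)$ is inaccessible, then $E_\kappa=E_{\kappa^*}\cap\kappa$, and $\gamma^*=\kappa^*$ for a club of $\gamma<\kappa$.

\hd{Lemma 8} (Extendibility) Let $q$ be obtained by adding to $p$:

(A) all pairs $(u,T(i))$, where $i\in[\rho,\theta)\setminus\Gamma$ is a successor and $u\in U(i)\setminus\dom p$ is a word of length $i$;

(B) all members of $\pub(T(\alpha))$, for exposed $\alpha$.

\noindent Then $q\in P$ and $q\le_\rho p$. For exposed $\alpha$, the chain $s^q_\alpha$ is $s^p_\alpha$ followed by $T(\alpha)$.

\hd{Proof} Let $\alpha$ be exposed. Clearly $T(\alpha)$ is sound over $A\cap\alpha$. If $\alpha=\alpha^*$ then
\[\pub(T(\alpha))=U(\alpha)\cap p\re[\alpha,\alpha^+),\tag{3}\]
so (B) adds nothing. If $\alpha<\alpha^*$ then $[\alpha,\alpha^+)\subseteq\Gamma$, and by (2), (G1) and Lemma 7(b),
\[\pub(T(\alpha))\supseteq\pi_\alpha(\pub(s^p_{\alpha^*}))=\pub(s^p_\alpha)=p\re[\alpha,\alpha^+).\]
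So $q$ is a table, and it satisfies (a). For $i\notin\Gamma$, all words of length $i$ in $\dom q$ lie in $U(i)$.

We check (b). If $\alpha\le\rho$, $\alpha>\theta$ or $\alpha$ is hidden, then $q$ agrees with $p$ on a final segment of $\alpha$. At $\theta$ the initial word is free by (1), since $\Gamma$ is bounded in $\theta$ and $U(i)=\Hull_\emptyset^{\cH_\theta}(i)$ for large $i$. Now let $\alpha$ be exposed and let $x$ be the last term of $s^p_\alpha$. By (2), $x$ is the restriction of a word in $U(\alpha)$, so $x\re i\in U(i)$ for large $i\in K_\alpha$. As $x$ is free for $p$, (G3) and (A) show that $q$ sends $x$ to $T(\alpha)$. And $T(\alpha)$ is free for $q$ by (1) and (G3).

Finally, (c) holds by (B) and (d) by (G4). $\dashv$

\vskip10pt
Here is a first consequence. Given $r\in P$, apply Lemma 8 with $\rho=\omega$ and $z=r$, and suppose $q\cup r$ is a function. Then $q$ contains all pairs of $r$ with length outside $\Gamma$, so $s^q_\alpha$ extends $s^r_\alpha$ for exposed $\alpha$. On a maximal gap $[\gamma,\hat\gamma)$, $r$ consists of $\pub(s^r_\gamma)$, by (G1) and Lemma 7(b). So $r\subseteq q$. Thus
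\[\text{for densely many $q$, either $r\subseteq q$ or $q\cup r$ is not a function.}\tag{4}\]
In particular, if $G$ is generic and $F=\bigcup G$, then $G=\{r\in P\mid r\subseteq F\}$.

Call $D\subseteq P$ {\it $\rho$-dense} if every $p$ has an extension $q\le_\rho p$ in $D$.

\hd{Lemma 9} (Distributivity) Let $\lan\rho_j\mid j<\tau\ran$ be a nondecreasing sequence of infinite ordinals with thin range and $\rho_j>j$. Let $\lan D_j\mid j<\tau\ran$ be definable, with each $D_j$ $\rho_j$-dense, and let $p\in P$. Then there are conditions $p_j$, $j\le\tau$, with $p_0=p$, $p_{j+1}\in D_j$, and $p_k\le_{\rho_j}p_j$ for $j<k$.

\hd{Proof} Let $z$ list $p$, the sequence of $\rho_j$'s and the parameters defining the $D_j$'s. Fix $c<\omega$ exceeding the complexity of the formulas that describe $P$, its chains, the construction of Lemma 8, and the least $\le_{\rho_j}$-extension in $D_j$. Let $\lan\delta_j\mid j\le\tau\ran$ enumerate the first cardinals $\delta$ with $z\in H_\delta$ and $\cH_\delta\prec_{\Sigma_c}\lan V,\in,A\ran$.

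Given $p_j\subseteq H_{\delta_j}$, apply Lemma 8 to $p_j,\rho_j,z,\delta_j$, and write $\theta_j,U_j,T_j$ for the objects used there. Let $p_{j+1}$ be the least $\le_{\rho_j}$-extension in $D_j$ of the result. Then $p_{j+1}\in H_{\delta_{j+1}}$. At limits take unions. The construction up to $p_j$ is definable in $\cH_{\theta_j}$ from $z$ and $\delta_j$. So for $l<\min(i,j)$, the hull $U_j(i)$ contains $\cH_{\theta_l}$, $p_l$, $\delta_l$ and includes $U_l(i)$.

We must show that $p_k\in P$ for limit $k\le\tau$. Put
\[U(i)=\bigcup\{U_j(i)\mid j<k,\ j\le i\}.\]
Since only stages $j<i$ add pairs of length $i$,
\[\text{every word of length $i$ in $\dom p_k$ lies in $U(i)$.}\tag{5}\]
This gives (a).

\hd{Claim} $p_k$ satisfies (b) at each cardinal $\alpha$, with a chain whose successor terms all occur in the chains $s^{p_j}_\alpha$, $j<k$.

\hd{Proof of Claim} This is clear if $\alpha\le\rho_j$ for some $j<k$, or if $\alpha>\delta_k$. If $\alpha=\delta_k$, then $U(i)\subseteq\Hull_z^{\cH_\alpha}(i)$ for successor $i<\alpha$, so the initial word is free by (1) and (5). Assume then that $\rho_j<\alpha<\delta_k$ for all $j<k$. Thus $k\le\alpha$. We consider only stages $j<k$ with $\alpha<\delta_j$.

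A gap $[\gamma,\hat\gamma)$ that hides $\alpha$ at stage $j$ is also a gap at each earlier such stage $l$. Indeed $U_l(\gamma)\subseteq U_j(\gamma)$, so the two values of $\gamma^*$ satisfy $\gamma<\kappa_j\le\kappa_l$. The set $E_{\kappa_l}\in U_j(\gamma)$ is unbounded in $\gamma$, hence in $\kappa_j$, so $E_{\kappa_j}=E_{\kappa_l}\cap\kappa_j$ and the two values of $\hat\gamma$ agree. By (G2) there are therefore two cases.

In the first case a single gap $[\gamma,\hat\gamma)$ hides $\alpha$ at all these stages. Then $k\le\gamma$, and each $p_j\re[\gamma,\alpha)$ has size at most $\gamma$ with lengths below $\gamma^+$, by (G1) and Lemma 7(b). So $p_k$ is empty on a final segment of $\alpha$, and the trivial chain works.

In the second case $\alpha$ is exposed at all large stages. Let $s=\bigcup_{j<k}s^{p_j}_\alpha$ and $U=U(\alpha)$. We have $U\cap H_{\delta_j}\prec\cH_{\delta_j}$ for each $j<k$, so $U$ is $\Sigma_c$-elementary in $V$. Let $\pi:U\to N$ be its collapse; $N$ is a model. For cardinals $\beta\ge\alpha$ in $U$ put
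\[s_{\pi(\beta)}=\bigcup_{j<k}\pi(s^{p_j}_\beta),\qquad\text{and put}\quad f=\bigcup_{j<k}\pi(p_j)\re[\alpha,\infty).\]
The least such $\beta$ is collapsed to $\alpha$, and $s_\alpha=s$ as in (2).

We verify that this is a coded model over $(\alpha,A\cap\alpha,s)$. Fix $\beta$. For large $j$ we have $\beta\in U_j(\alpha)$, so $\beta$ is exposed at stage $j$ by (G3), and the term $T_j(\beta)\in U$ is added to its chain. Hence $s_{\pi(\beta)}$ has limit length, and (i) and (iv) follow by elementarity. Each ordinal in $U\cap\beta^+$ lies in $U_j(\beta)$ for large $j$, and is then below the height of $T_j(\beta)$. This gives (ii). Likewise each pair in $U\cap p_l\re[\beta,\beta^+)$, $l<k$, is published by $T_j(\beta)$ for large $j$, by (3). Conversely $\pub(s^{p_j}_\beta)\subseteq p_j$. This gives (iii).

Next, $\pi(\delta_j)$ is the $j$th cardinal $\delta$ of $N$ such that $\pi(z)\in\cH^N_\delta\prec_{\Sigma_c}N$. So $\pi(\delta_j)$, $\pi(\cH_{\theta_j})$ and $\pi(p_j)$ are definable in $N$ from $j$ and $\pi(z)$. It follows that
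\[\pi[U(i)]\subseteq\Hull^N_{\pi(z)}(i)\quad\text{for successor }i<\alpha.\]
Thus $N=\Hull^N_{\pi(z)}(\alpha)$, and we have a certificate. Let $x=\Th^N_b(\alpha)$ be its word. For large $i<\alpha$, $\pi(z)\in\Hull^N_b(i)$. As $\pi$ fixes $H_\alpha$ pointwise, (5) shows that every word of such length $i$ in $\dom p_k$ lies in $\Hull^N_b(i)$. By (1), $x$ is free for $p_k$. So $s$ followed by $x$ is the required chain, and the Claim is proved.

\vskip5pt
The Claim also gives (c) and $e(p_k)\subseteq\bigcup_{j<k}e(p_j)$. For (d), let $\kappa$ be inaccessible. If $\kappa\le\rho_j$ for some $j<k$, use the club for $p_j$. If $k<\kappa$, intersect the clubs for the $p_j$'s. Otherwise $k=\kappa$. Take a limit $\gamma$ in their diagonal intersection such that no $\rho_j$ lies in $[\gamma,\nx_\kappa(\gamma))$. Then $\rho_\gamma\ge\nx_\kappa(\gamma)$, so each pair of $p_k$ with length in this interval belongs to some $p_j$, $j<\gamma$, and is published. $\dashv$

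\vskip10pt
The next argument uses $\diamondsuit$ as in the fusion of Kanamori [80].

\hd{Lemma 10} (Reduction) Let $\mu$ be a regular cardinal, $\lan D_\xi\mid\xi<\mu\ran$ a definable sequence of dense classes, and $p\in P$. There are $q\le p$ and sets $d_\xi\subseteq D_\xi$ of size at most $\mu$, predense below $q$, such that $h\setminus q\in H_\mu$ for all $h\in d_\xi$. If $\mu$ is a successor and $\rho<\mu$, we can have $q\le_\rho p$. If $\mu$ is inaccessible, we can have $|d_\xi|<\mu$.

\hd{Proof} Let $\mu$ be a successor. We may assume $\rho^+=\mu$. Put $\rho_j=\rho+j+1$ for $j<\mu$. By $\diamondsuit_\mu$ choose $(\xi_j,r_j)\in H_\mu$ so that for all $\xi<\mu$ and $h\in P$, we have $(\xi_j,r_j)=(\xi,h\re j)$ for stationarily many $j$. Call a condition $t$ {\it $j$-good} if $r_j\cup t\re[j,\infty)\in D_{\xi_j}$. The conditions that are $j$-good or have no $j$-good $\le_{\rho_j}$-extension form a $\rho_j$-dense class. Apply Lemma 9 to these classes. Let $q=p_\mu$, $h_j=r_j\cup p_{j+1}\re[j,\infty)$ and $d_\xi=D_\xi\cap\{h_j\mid j<\mu\}$.

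Suppose $h\le q$ and $h\in D_\xi$. Choose a limit $j=\rho+j$ with $(\xi_j,r_j)=(\xi,h\re j)$. No pair has length $j$, so by Lemma 7(a), $p_{j+1}\re j\cup h\re[j,\infty)$ is a $j$-good $\le_{\rho_j}$-extension of $p_{j+1}$. Hence $p_{j+1}$ is $j$-good, and $h\le h_j\in d_\xi$.

If $\mu$ is inaccessible, let $\lan\rho_j\mid j<\mu\ran$ enumerate $K_\mu$. By the successor case, the conditions $q$ for which a suitable $d_j$ of size less than $\mu$ exists form an open $\rho_j$-dense class. Apply Lemma 9 again. $\dashv$

\hd{Proof of Theorem 4(a), (b)} By Lemma 10, $P$ is pretame. So the forcing theorem holds and all axioms other than Power Set are preserved (Friedman [00], Chapter 2). By Lemma 9 with $\rho_j=\omega$, no $\omega$-sequences of ordinals are added. By Lemma 10, for regular $\mu$ the range of any new function $\mu\to\ORD$ is covered by a set of size $\mu$ in $V$. So cofinalities are preserved.

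Apply Lemma 10 to the classes deciding sentences $\sigma_\xi$, $\xi<\mu$, of bounded complexity. Replace each $h\in d_\xi$ that forces $\sigma_\xi$ by a condition $h\re\rho\supseteq h\setminus q$ with $\rho<\mu$, and let $S_\xi\subseteq P\cap H_\mu$ be the resulting set. By (4),
\[q\Vdash\ \sigma_\xi\leftrightarrow G\cap S_\xi\ne\emptyset.\tag{6}\]
If $\mu$ is inaccessible then $S_\xi\in H_\mu$. By (6), each subset of $\mu$ in $V[G]$ is computed from $G\cap H_\mu$ and a subset of $\mu\times H_\mu$ in $V$. So Power Set holds.

Let $F=\bigcup G$ and $s_\beta=\bigcup_{p\in G}s^p_\beta$. If Lemma 8 is applied with $\rho=\omega$ and $z=(\beta,w)$, then $\beta$ is exposed and $\beta,w\in U(\beta)$. So by density and (3), the heights of the successor terms of $s_\beta$ are cofinal in $\beta^+$, and $\pub(s_\beta)=F\re[\beta,\beta^+)$. Thus for each limit cardinal $\theta$,
\[(\cH_\theta^V,\ F\re[\omega_1,\theta),\ \lan s_\beta\ran_{\beta<\theta})\]
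is a coded model over $(\omega_1,A\cap\omega_1,s_{\omega_1})$. By Lemma 5 it is the only one of height $\theta$.

Let $Z\subseteq\omega_1$ code $A\cap\omega_1$ and $F\re\omega_1$, using the canonical enumeration of $H_{\omega_1}$. The sequence $s_{\omega_1}$ can be built by recursion in $L[Z]$. Successor terms are read from $F\re\omega_1$. Limit terms are the words of unique certificates, which lie in $L[Z]$ by Lemma 6. By Lemma 6 again, the displayed coded models lie in $L[Z]$, and their uniqueness defines them there. So $A$, $F$ and $G$ are definable in $L[Z]$ from $Z$, and $V[G]=L[Z]$. $\dashv$

\hd{Lemma 11} (Preservation) Theorem 4(c) holds.

\hd{Proof} We first show that certain instances of forcing are local. Let $\mu$ be a successor cardinal. A {\it clause} is a disjunction, possibly infinite, of statements ``$r\in G$'' and ``$r\notin G$'' with $r\in P\cap H_\mu$. A table $h$ {\it settles} the first if $r\subseteq h$, and the second if $r\cup h$ is not a function. For $q\in P$ let $Q=\{h\re\mu\mid h\le q\}$.

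Then $q$ forces a clause iff each member of $Q$ has an extension in $Q$ settling a disjunct. Necessity follows from (4). For sufficiency, let $h,h'\le q$, where $h'\re\mu$ extends $h\re\mu$ and settles a disjunct. For large $\rho<\mu$, the condition $h'\re\rho\cup h\re[\rho,\infty)$ extends $h$ and settles it too. Moreover
\[Q=\{h\re\mu\mid h\in P\cap H_{\mu^+},\ q\re\mu\subseteq h,\ h\cup q\text{ is a function}\}.\]
One inclusion is Lemma 7(a). For the other, such an $h\cup q$ is a condition, with the chains of $h$ at cardinals $\le\mu$ and those of $q$ above. So whether $q$ forces a clause depends only on $q\re\mu^+$, and is computed correctly in every $\cH_\chi$ with $\chi>\mu^{++}$.

Now let $\kappa$ be shrewd below $\Theta$ relative to $A$, and let $p$ force $\dot X\subseteq\kappa$ and $H_\theta\models\varphi(\kappa,\dot X)$, where $\kappa<\theta<\Theta$. By (6) we may assume that $\dot X$ is $\{\xi\mid G\cap S(\xi)\ne\emptyset\}$ for some $S:\kappa\to H_\kappa$. In the extension $H_\theta=L_\theta[Z]$. Unwinding the definition of satisfaction in $L_\theta[Z]$ expresses the forced statement as a formula $\sigma(\kappa,\theta,S)$, built by negation and infinite disjunction from atoms ``$r\in G$'', $r\in P\cap H_\kappa$. It has at most $\theta$ subformulas and is obtained by an absolute recursion.

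Let $\mu=\theta^+$. By (6) there are $q\le p$ and sets $S_\tau\subseteq P\cap H_\mu$, for the subformulas $\tau$, such that $q$ forces the following: the assignment that makes $\tau$ true iff $G$ meets $S_\tau$ is correct on atoms, respects the connectives, and makes $\sigma$ true. When such sets exist, say that $q$ {\it verifies} $\sigma$. This implies $q\Vdash\sigma$, and it only requires $q$ to force a certain list of clauses. So a restriction of $q$ in $H_{\mu^{++}}$ also verifies $\sigma$, and $\cH_{\mu^{+++}}$ sees this.

Let $C\subseteq\kappa$ be a club witnessing that $e(q)$ is thin. Apply shrewdness with the parameters $q\re\kappa$, $S$ and $C$. We get an inaccessible $\bar\kappa\in C$ closed under $S$, a cardinal $\bar\theta\in(\bar\kappa,\kappa)$, and $\bar q\in P\cap H_\kappa$, such that $\bar q\re\bar\kappa=q\re\bar\kappa$ and $\bar q$ verifies $\sigma(\bar\kappa,\bar\theta,S\re\bar\kappa)$. Put $\rho=\nx_\kappa(\bar\kappa)$. Since $\cH_\rho\prec\cH_\kappa$, we may choose $\bar\theta,\bar q\in H_\rho$. By Lemma 7(b),
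\[q\re[\bar\kappa,\rho)=\pub(s^q_{\bar\kappa})=\pub(s^{\bar q}_{\bar\kappa})\subseteq\bar q.\]
So $\bar q\cup q\re[\rho,\infty)$, which is a condition by Lemma 7(a), extends both $q$ and $\bar q$. It forces $H_{\bar\theta}\models\varphi(\bar\kappa,\dot X\cap\bar\kappa)$. $\dashv$

\vskip10pt
This proves Theorems 4 and 1.

\sect{Definition of the Counterexample}

Fix $n\ge2$ and $m\ge1$, and let $k=\max(m-2,0)$. When an inaccessible $\alpha$ is under discussion, we write $\mu=\alpha^{+(n-1)}$ and $\lambda=\mu^+$. Under GCH the $\Pi^n_m$ statements over $V_\alpha$ about a set $X\subseteq\alpha$ correspond uniformly to the $\Pi_m$ statements over $H_\lambda$ about $X$, $\alpha$, $H_\mu$, and similarly for $\Sigma$. We say that such a statement holds {\it at $\alpha$}.

Moschovakis [76] showed that in $L$ the least $\Sigma^n_m$-indescribable is below the least $\Pi^n_m$-indescribable, and Hauser [92] reversed this order by forcing. We need a reversal that no outer model can undo. The first lemma is a form of Moschovakis' least witness argument.

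\hd{Lemma 12} Assume $V=L[R]$, $R$ a real, and let $\kappa$ be $\Pi^n_m$-indescribable. Let $X_\alpha\subseteq\alpha$ for inaccessible $\alpha<\kappa$. Suppose these $\alpha$ fall into finitely many classes, and for each class there is a $\Sigma_m$ formula whose only solution $X\subseteq\alpha$ at each member $\alpha$ is $X_\alpha$. Then $X_\beta=X_\alpha\cap\beta$ for some $\beta<\alpha$.

\hd{Proof} For one of the classes, every $\Pi_m$ statement true at $\kappa$ reflects to unboundedly many of its members. Let $\exists z\,\psi(z,X)$ be its formula, with $\psi$ in $\Pi_{m-1}$. There is a solution at $\kappa$, since otherwise the absence of one would reflect. Choose a solution $X^*$ with a witness in $L_\xi[R]$ for the least possible $\xi$. The statement ``every level $L_\xi[R]$ that contains a witness for some $X$ contains one for $X^*$'' is $\Pi_m$ and true at $\kappa$. If it reflects to $\alpha$ in the class, then $X^*\cap\alpha=X_\alpha$. $\dashv$

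\vskip10pt
Now work in $L$, with $\kappa$ the least $\Pi^n_m$-indescribable. Let $\Phi$ be a universal $\Pi_m$ formula. Say that $X\subseteq\alpha$ {\it describes} $\alpha$ if $\Phi(X)$ holds at $\alpha$ and $\Phi(X\cap\beta)$ fails at each inaccessible $\beta<\alpha$. For inaccessible $\alpha<\kappa$, let $X_\alpha$ be the least set describing $\alpha$. Then
\[X_\beta\ne X_\alpha\cap\beta\quad\text{for }\beta<\alpha<\kappa.\tag{7}\]
We shall make $X_\alpha$ the only solution of a $\Sigma_m$ formula in every outer model. Let $X_\kappa$ be a dummy object $*$ that is not a set of ordinals. In what follows $\alpha\le\kappa$ is inaccessible.

\hd{Definition} (Wrong Ordinals) For limit $\eta\in(\mu,\lambda]$, let $X^\eta$ be the least set describing $\alpha$ when truth at $\alpha$ is evaluated in $L_\eta$ instead of $L_\lambda$, if there is such a set. Call $\eta$ {\it wrong for $X$} if $X^\eta$ exists and differs from $X$. Let $\Lambda$ be the club of $\eta\in(\mu,\lambda)$ with $L_\eta\prec L_\lambda$. For $\eta\in\Lambda\cup\{\lambda\}$, $X^\eta$ equals $X_\alpha$ if $\alpha<\kappa$ and does not exist if $\alpha=\kappa$.

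\hd{Definition} (Almost Disjoint Coding) For $\xi<\lambda$, let $\mathcal A_\xi$ be the least admissible level of $L$ containing $\lan C_\zeta\mid\zeta<\xi\ran$ and a map of $\mu$ onto $\xi+1$. Let $C_\xi$ be the least club of limit ordinals in $\mu$ such that for each $h:\mu\to\mu$ in $\mathcal A_\xi$, all large enough members of $C_\xi$ are closed under $h$. Let $b_\xi$ be the set of nonlimit points of $C_\xi$. For $\zeta<\xi$, all large members of $C_\xi$ are limit points of $C_\zeta$, so the $b_\xi$ are almost disjoint. For $Y\subseteq\mu$ put $B_Y=\{\xi<\lambda\mid Y\cap b_\xi$ is bounded in $\mu\}$. This set is $\Delta_1$ in $Y$ and $L_\mu$.

For $B\subseteq\lambda$, the forcing $Q(B)$ consists of the pairs $(y,a)$ with $y\in2^{<\mu}$, $a\subseteq B$ and $|a|<\mu$. An extension lengthens $y$ and enlarges $a$, putting no new $1$ in any $b_\xi$ with $\xi$ in the old $a$. As usual $Q(B)$ is ${<}\mu$-closed and $\lambda$-cc, and a generic is determined by a set $Y\subseteq\mu$ with $B_Y=B$.

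\vskip5pt
Part (a) below is a version of Friedman [94], Lemma 1.5.

\hd{Lemma 13} (a) If $d\in L_\xi$ is a predense subset of $Q(B\cap\xi)$, then $d$ is predense in $Q(B)$.

(b) If $B$ and $B'$ agree above some $\nu<\lambda$, then $Q(B)$ and $Q(B')$ have the same generic extensions.

\hd{Proof} (a) Let $(y,a)\in Q(B)$, and let $y_\gamma$ be $y$ padded with zeros to length $\gamma$. Let $h(\gamma)$ be the least length of a first coordinate of a common extension of $(y_\gamma,a\cap\xi)$ and a member of $d$. Then $h\in\mathcal A_\zeta$ for all $\zeta\ge\xi$. If $\gamma$ is a large enough common limit point of the $C_\zeta$, $\zeta\in a\setminus\xi$, then the corresponding sets $b_\zeta$ miss $[\gamma,h(\gamma))$. So that common extension is compatible with $(y,a)$.

(b) Apart from a bounded set, $b_\xi$ lies inside $C_\nu$ for $\xi\ge\nu$ and outside it for $\xi<\nu$. Splitting $y$ along $C_\nu$ and $a$ at $\nu$ therefore maps a dense subset of $Q(B)$ densely into a product. The factor inside $C_\nu$ depends only on $B\setminus\nu$. The other factor is atomless, ${<}\mu$-closed and of size $\mu$, so it is equivalent to adding a Cohen subset of $\mu$. $\dashv$

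\hd{Definition} (Safe Sets) We identify $B\subseteq\lambda$ with its characteristic function and cut it into {\it blocks} of length $\mu$. A block {\it codes} $\nu$ if under G\"odel pairing it is a wellorder of type $\nu$. A {\it string} is a sequence of fewer than $\lambda$ blocks. A {\it checkpoint} of $B$ is a multiple $\eta\in(\mu,\lambda)$ of $\mu$ such that $L_\eta\prec_{\Sigma_k}L_\lambda$ and no block of $B\re\eta$ codes a $\nu$ for which $L_\nu$ contains a map of $\mu$ onto $\eta$. Checkpoints of a string are defined in the same way, with $\eta$ at most its length. A set or string is {\it $X$-safe} if none of its checkpoints is wrong for $X$.

The checkpoints of any $B\subseteq\lambda$ include a club. On the other hand, let $s\in L_\nu$ be a string, with $\nu\in\Lambda$, and let $c_\nu$ be the least block coding $\nu$. Then
\[\text{no extension of $s^\frown c_\nu$ has a checkpoint strictly between $|s|$ and $\nu$,}\tag{8}\]
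where $|s|$ is the length of $s$.

For $k\ge1$, call $B$ {\it $k$-generic} if for each $\Sigma_k(L_\lambda)$ set $W$ of strings, some initial segment of $B$ lies in $W$ or has no extension in $W$. Every $B$ is $0$-generic. The property is unaffected by bounded changes to $B$. By the usual induction, a $\Pi_k$ sentence holds in $\lan L_\lambda,B\ran$, for $k$-generic $B$, iff an initial segment of $B$ forces it in the forcing with all strings. That forcing relation is $\Pi_k$, or $\Delta_1$ if $k=0$.

\hd{Lemma 14} There is an $X_\alpha$-safe $B\subseteq\lambda$ that meets every $L_\lambda$-definable dense set in the forcing with $X_\alpha$-safe strings. Every such $B$ is $k$-generic.

\hd{Proof} By (8), a safe string $s\in L_\nu$, $\nu\in\Lambda$, extends to a safe string of length $\nu$. Meet the dense sets one at a time, passing to a length in $\Lambda$ after each step. Unions at limits have length in $\Lambda$, so they are safe.

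Let $k\ge1$, let $s$ be safe and let $W$ be $\Sigma_k$. Choose $\nu\in\Lambda$ with $s$ and the parameters of $W$ in $L_\nu$. Let $\eta>\nu$ be least with $L_\eta\prec_{\Sigma_k}L_\lambda$. If $s^\frown c_\nu$ has an extension in $W$, it has one in $W\cap L_\eta$. This string has no checkpoint above $|s|$ except possibly $\nu$, so it is safe. Thus the requirement for $W$ is met by a dense set of safe strings. $\dashv$

\vskip10pt
Let $B_\alpha$ be the least such $B$. When $m=1$ we need one more step, a localization in the manner of David [82].

\hd{Definition} (Localization) Let $m=1$, $Y\subseteq\mu$ and $\delta\le\mu$. Call $\gamma$ {\it bad at $\delta$} for $Y,X$ if $L_\gamma[Y\cap\delta]\models{\rm ZF}^-+$ ``$\delta$ is regular,'' $L_\gamma\models$ ``$\delta=\alpha^{+(n-1)}$ and $\delta^+$ exists,'' and the least set describing $\alpha$ in the sense of $L_\gamma$ exists and differs from $X$. Let $S(Y,X)$ be the set of $\delta<\mu$ such that $\delta$ has $L$-cofinality less than $\alpha$ or no ordinal is bad at $\delta$. Ordinals bad at $\delta<\mu$ are below $\mu$, so this set is definable over $\lan L_\mu[Y],Y\ran$.

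\hd{Lemma 15} Let $m=1$. Suppose $B$ is $X$-safe, $\lambda$ is not wrong for $X$, and $Y$ is $Q(B)$-generic over $L$. In $L[Y]$:

(a) Let $Z\prec L_{\lambda^+}[Y]$ contain $Y,X$, and let $Z\cap\mu=\delta$ be an ordinal with $\delta^+=\mu$. If $Z$ collapses to $L_{\bar\theta}[Y\cap\delta]$, then no $\gamma\le\bar\theta$ is bad at $\delta$.

(b) Forcing with the closed bounded subsets of $S(Y,X)$, ordered by end extension, adds no sequences of length less than $\mu$.

\hd{Proof} (a) By elementarity it suffices to show that no $\gamma$ is bad at $\mu$. Otherwise $\eta=(\mu^+)^{L_\gamma}$ is wrong for $X$, so $\eta<\lambda$. Each block of $B\re\eta$ can be decoded from $Y$ in $L_\gamma[Y]$, so any ordinal it codes is below $\gamma$. As $\eta$ is a cardinal of $L_\gamma$, it is a checkpoint of $B$. This contradicts safety.

(b) The cardinal $\mu$ is the successor of a regular cardinal and GCH holds. So by Abraham-Shelah [83] it suffices to show that $S(Y,X)$ is fat: for each club $C$ and $\tau<\mu$, the set $C\cap S(Y,X)$ has a closed subset of type $\tau+1$. Choose $\sigma>\tau$ with $\sigma^+=\mu$. For $i\le\tau$, let $Z_i$ be the hull in $L_{\lambda^+}[Y]$ of $(\sigma+1)\cup\{Y,X,C\}\cup\{\delta_l\mid l<i\}$, and let $\delta_i=Z_i\cap\mu$. The $\delta_i$ form a continuous increasing sequence in $C$. A model of ${\rm ZF}^-$ containing the collapse of $Z_i$ can repeat this construction inside the collapse, and so maps $\sigma$ onto $\delta_i$. Hence no $\gamma$ above the height of the collapse is bad at $\delta_i$. By (a), $\delta_i\in S(Y,X)$. $\dashv$

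\hd{Definition} (The Forcing $\bQ$) For $m\ge2$ let $Q_\alpha=Q(B_\alpha)$, with generic $Y_\alpha$. For $m=1$, follow this by the forcing of Lemma 15(b), which adds a club inside $S(Y_\alpha,X_\alpha)$. Let $\bQ$ be the Easton product of the $Q_\alpha$, for inaccessible $\alpha\le\kappa$.

Each $Q_\alpha$ is ${<}\alpha$-closed and $\lambda$-cc, has a dense subset of size $\lambda$, and adds no sequences of length less than $\mu$. The usual factoring shows that $\bQ$ preserves cofinalities and GCH, and that truth at $\alpha$ depends only on the factors up to and including $Q_\alpha$. Let $G$ be $\bQ$-generic, and let $g$ be its part on $\bQ_{<\kappa}$. The forcing $\bQ_{<\kappa}\subseteq L_\kappa$ is $\kappa$-cc, and every subset of $\kappa$ in $L[G]$ lies in $L[g]$.

We use the embedding characterization of Hauser [91], which in $L$ gives the following. If $M\prec L_{\kappa^+}$ is transitive, has size $\kappa$ and is closed under ${<}\kappa$-sequences, then there is an elementary $j:M\to N$ with critical point $\kappa$, where $N$ is transitive of size $\mu$, $L_\mu\subseteq N$, and $L_{\lambda'}\prec_{\Sigma_{m-1}}L_\lambda$ for $\lambda'=(\mu^+)^N$. Here $\mu,\lambda$ refer to $\kappa$. Let $X$ and $b$ be the values at $\kappa$ of $j(\lan X_\alpha\ran_{\alpha<\kappa})$ and $j(\lan B_\alpha\ran_{\alpha<\kappa})$. Note that $X=X^{\lambda'}$.

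\hd{Lemma 16} (Transfer) There is an $X$-safe $B\subseteq\lambda$ in $L$ such that $B\cap\lambda'=b$ and $B$ agrees with $B_\kappa$ on a final segment. Moreover, every $Y$ that is $Q(B)$-generic over $L$ is $Q(b)^N$-generic over $N$ and satisfies $L_{\lambda'}[Y]\prec_{\Sigma_{m-1}}L_\lambda[Y]$.

\hd{Proof} Choose $\nu\in\Lambda$ with $b\in L_\nu$, above all ordinals coded by blocks of $B_\kappa\re(\lambda'+\mu)$. Let $B$ begin with $b^\frown c_\nu$ and agree with $B_\kappa$ from there on. Since $L_{\lambda'}\prec_{\Sigma_k}L_\lambda$, $N$ is correct about checkpoints and safety of strings in $L_{\lambda'}$. So no checkpoint of $B$ below $\lambda'$ is wrong for $X$, and $\lambda'$ is not wrong for $X$ either. By (8), a checkpoint $\eta>\lambda'$ is at least $\nu$. It is then a checkpoint of the $*$-safe set $B_\kappa$, so $X^\eta$ does not exist. Thus $B$ is $X$-safe.

A maximal antichain of $Q(b)^N$ in $N$ lies in $L_\xi$ for some $\xi<\lambda'$, and $N$ computes $Q(b\cap\xi)$ correctly. By Lemma 13(a) the antichain is maximal in $Q(B)$. So $Y$ is generic over $N$. This completes the case $m=1$.

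Let $m\ge2$, so that $m-1=k+1$. We claim that
\[\lan L_{\lambda'},b\ran\prec_{\Sigma_{k+1}}\lan L_\lambda,B\ran.\tag{9}\]
By Lemma 14, $b$ is $k$-generic over $L_{\lambda'}$ and $B$ is $k$-generic over $L_\lambda$. A $\Pi_k$ sentence true on the left is forced by an initial segment of $b$, so it is true on the right. Hence $\Sigma_{k+1}$ sentences go up. Conversely, suppose $\exists z\,\psi(z)$ holds on the right, with $\psi$ in $\Pi_k$ and parameters in $L_{\lambda'}$. Let $W$ be the set of $X$-safe strings that force $\psi(z)$ for some $z$. This is a $\Sigma_{k+1}$ set, and it contains all long initial segments of $B$. So each proper initial segment of $b$ has an extension in $W$, and hence in $W\cap L_{\lambda'}$. As $b$ is generic for the $X$-safe strings of $L_{\lambda'}$, it has an initial segment in $W\cap L_{\lambda'}$. So the sentence holds on the left, proving (9).

By Lemma 13(a), being a maximal antichain of $Q(B)$ is $\Delta_1$ over $\lan L_\lambda,B\ran$. It follows that forcing for $\Delta_0$ sentences is $\Delta_1$. Indeed, it can be read from a system of maximal antichains deciding the sentence and all those on which it recursively depends. Such a system exists in $L_\lambda$ by the chain condition, and checking it involves only compatibility and maximality. Consequently forcing for $\Pi_i$ sentences is $\Pi_i$, for $i\ge1$. The same definitions work over $\lan L_{\lambda'},b\ran$. Now (9) and the truth lemma give $L_{\lambda'}[Y]\prec_{\Sigma_{k+1}}L_\lambda[Y]$. $\dashv$

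\hd{Proof of Theorem 2(a)} Suppose that in $L[G]$, $\Phi(T)$ holds at $\kappa$ but $\Phi(T\cap\alpha)$ fails at every inaccessible $\alpha<\kappa$. Choose a nice $\bQ_{<\kappa}$-name $\dot T$ for $T$, and $p\in g$ forcing these failures. Take $j:M\to N$ as above with $\dot T\in M$, and let $B$ be given by Lemma 16. By Lemma 13(b) there is a $Q(B)$-generic $Y$ with $L[Y]=L[Y_\kappa]$. If $m\ge2$, put $N^*=N[Y][g]$. Since $\bQ_{<\kappa}\in L_{\lambda'}$, Lemma 16 gives
\[H_{\lambda'}^{N^*}\prec_{\Sigma_{m-1}}H_\lambda^{L[G]},\quad\text{and the two models have the same }H_\mu.\tag{10}\]

If $m=1$ we must also supply the club. In $L[Y]$ take a continuous chain of submodels $Z$ as in Lemma 15(a), all containing $Y_\kappa$. Suppose $\delta=Z\cap\mu$ lies in $S(Y_\kappa,*)$. An ordinal $\gamma$ bad at $\delta$ for $Y,X$ exceeds the height of the collapse of $Z$. So $Y_\kappa\cap\delta\in L_\gamma[Y\cap\delta]$, and $\gamma$ is also bad at $\delta$ for $Y_\kappa,*$. Hence $\delta\in S(Y,X)$. Thus $S(Y,X)$ contains a club in the $Q_\kappa$-extension of $L$. There we build in $\mu$ steps a club $E$ that is generic over $N[Y]$ for the forcing of Lemma 15(b). We meet the $\mu$ dense sets in turn, and add a point of the given club after each step in order to pass limits. All initial segments of $E$ lie in $L_\mu$. With $N^*=N[Y][E][g]$, (10) holds again.

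In both cases $N^*$ is a generic extension of $N$ by the factors of $j(\bQ_{<\kappa})$ up to and including the one at $\kappa$. The generic contains $p=j(p)$ and interprets $j(\dot T)\cap\kappa$ as $T$. By the elementarity of $j$, $\Phi(T)$ fails at $\kappa$ in $N^*$. By (10) it holds there, a contradiction. $\dashv$

\hd{Proof of Theorem 2(b)} Work in $L[R]$, where $G\in L[R]$. For inaccessible $\alpha<\kappa$, let $\mu,\lambda,X_\alpha$ keep their meanings from $L$, and let $\tilde\mu=\alpha^{+(n-1)}$ and $\tilde\lambda=\tilde\mu^+$ as computed in $L[R]$. In each of four cases we give a $\Sigma_m$ formula whose only solution at $\alpha$ is $X_\alpha$.

{\it Case 1: $\tilde\mu>\mu$.} Then $\lambda\le\tilde\mu$, so $X_\alpha$ is uniformly definable from $\alpha$ over the parameter $H_{\tilde\mu}$.

{\it Case 2: $\tilde\mu=\mu$, $m\ge2$ and $\tilde\lambda>\lambda$.} Use the $\Sigma_2$ formula ``for some $L$-cardinal $\eta>\mu$, $\mu$ is the largest cardinal of $L_\eta$ and $X=X^\eta$.''

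{\it Case 3: $\tilde\mu=\mu$, $m\ge2$ and $\tilde\lambda=\lambda$.} Use ``for some $Y\subseteq\mu$, $B_Y$ is $X$-safe.'' Safety of $B_Y$ is $\Pi_{k+1}$, so this is $\Sigma_m$. The set $Y_\alpha$ is a witness for $X_\alpha$. Conversely, $\lambda$ is regular, so every $B_Y$ has a checkpoint $\eta\in\Lambda$. If $B_Y$ is $X$-safe then $X=X^\eta=X_\alpha$.

{\it Case 4: $\tilde\mu=\mu$ and $m=1$.} Use the $\Sigma_1$ formula ``for some $Y\subseteq\mu$, $S(Y,X)$ contains a club.'' The generic $G$ provides a witness for $X_\alpha$. Conversely, let $E\subseteq S(Y,X)$ be a club. For a large regular $\theta$, take $Z\prec L_\theta[Y]$ containing $Y$ and $\alpha$, such that $\delta=Z\cap\mu$ lies in $E$ and has cofinality $\alpha$. Then $\delta$ has $L$-cofinality at least $\alpha$, so the height $\gamma$ of the collapse of $Z$ is not bad at $\delta$. But the least set describing $\alpha$ in the sense of $L_\gamma$ is $X_\alpha$. So $X=X_\alpha$.

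If $\kappa$ were $\Pi^n_m$-indescribable in $L[R]$, Lemma 12 would now contradict (7). $\dashv$

\vskip20pt
\begin{center}{\bf References}\end{center}
\newcommand{\rf}{\par\vskip5pt\noindent}

\rf Abraham-Shelah [83] \ Forcing Closed Unbounded Sets, Journal of Symbolic Logic, vol.~48.

\rf Beller-Jensen-Welch [82] \ {\it Coding the Universe,} Cambridge University Press.

\rf David [82] \ A Very Absolute $\Pi^1_2$ Real Singleton, Annals of Mathematical Logic, vol.~23.

\rf Friedman [94] \ A Simpler Proof of Jensen's Coding Theorem, Annals of Pure and Applied Logic, vol.~70.

\rf Friedman [97] \ Coding without Fine Structure, Journal of Symbolic Logic, vol.~62; arXiv:math/9509208.

\rf Friedman [00] \ {\it Fine Structure and Class Forcing,} de Gruyter.

\rf Friedman [10] \ Constructibility and Class Forcing, in {\it Handbook of Set Theory,} Springer.

\rf Friedman-Schindler-Schrittesser [14] \ Coding over Core Models, arXiv:2209.08696.

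\rf Hauser [91] \ Indescribable Cardinals and Elementary Embeddings, Journal of Symbolic Logic, vol.~56.

\rf Hauser [92] \ The Indescribability of the Order of the Indescribable Cardinals, Annals of Pure and Applied Logic, vol.~57.

\rf Jensen-Solovay [70] \ Some Applications of Almost Disjoint Sets, in {\it Mathematical Logic and Foundations of Set Theory,} North-Holland.

\rf Kanamori [80] \ Perfect-Set Forcing for Uncountable Cardinals, Annals of Mathematical Logic, vol.~19.

\rf L\"ucke [22] \ Strong Unfoldability, Shrewdness and Combinatorial Consequences, Proceedings of the American Mathematical Society, vol.~150; arXiv:2107.12722.

\rf Moschovakis [76] \ Indescribable Cardinals in $L$ (abstract), Journal of Symbolic Logic, vol.~41.

\rf Shelah-Stanley [95] \ A Combinatorial Forcing for Coding the Universe by a Real when There Are No Sharps, Journal of Symbolic Logic, vol.~60.

\end{document}
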